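\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\epsilon}{\varepsilon}

\title{Tensor products of C$^*$-algebras without quasitraces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a separable unital C$^*$-algebra that has no quasitraces and whose minimal tensor square is finite. Thus the tensor product of two unital C$^*$-algebras without quasitraces need not be properly infinite. More precisely, for every prime power $q$ there is a separable unital C$^*$-algebra $A$ such that $M_q(A)$ is properly infinite while $M_{q-1}(A\otimes A)$ is finite.
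\end{abstract}

\maketitle

\section{Introduction}

A unital C$^*$-algebra is called finite if all its isometries are unitary, and properly infinite if it contains two isometries with orthogonal ranges. By work of Cuntz, Handelman and Blackadar, a unital C$^*$-algebra $A$ has no quasitraces (that is, no normalized 2-quasitraces) exactly when $M_n(A)$ is properly infinite for some $n$; see \cite{blackadar-handelman,milhoj-rordam}. The passage to matrices cannot be avoided. R\o rdam showed that the least such $n$ may be arbitrarily large \cite{rordam-stability}, and that even a simple C$^*$-algebra without quasitraces may be finite \cite{rordam-simple}.

This paper concerns the following question, for which we refer to the survey of Milh\o j and R\o rdam \cite{milhoj-rordam}: if neither of the unital C$^*$-algebras $A$ and $B$ has a quasitrace, is $A\otimes B$ properly infinite? Here and below, $\otimes$ denotes the minimal tensor product. We show that the answer is no. In fact, $A\otimes B$ may need matrices just as large as $A$ and $B$ do before it becomes infinite.

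Several earlier results point in the opposite direction. If $A$ and $B$ are also simple, then $A\otimes B$ is purely infinite, by a theorem of Kirchberg (see \cite[Theorem 4.1.10]{rordam-book}). Haagerup proved that $A\otimes C^*_r(\F_\infty)$ is properly infinite whenever $A$ has no tracial state \cite{haagerup}. It was recently shown that the infinite tensor power of a separable unital C$^*$-algebra without characters absorbs the Jiang--Su algebra \cite{openai}. When the algebra has no quasitraces, this implies that all its sufficiently high tensor powers are properly infinite.

Our examples are the universal ones.

\begin{definition}\label{universal}
For $n\geq 1$, let $A_n$ be the universal unital C$^*$-algebra generated by the entries of $n\times n$ matrices $s_1,s_2,\dots$ subject to the relations
\[
s_i^*s_j=\delta_{ij}1_n,\qquad i,j\geq 1.
\]
\end{definition}

The algebra $A_n$ is separable and $M_n(A_n)$ is properly infinite, so $A_n$ has no quasitraces. For a unital C$^*$-algebra $B$, there is a unital $*$-homomorphism $A_n\to B$ if and only if $M_n(B)$ is properly infinite. Proper infiniteness passes to larger matrix algebras, so there are unital $*$-homomorphisms $A_n\to A_m$ for $n\geq m$.

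\begin{theorem}\label{main}
Let $q\geq 2$ be a prime power and let $m,n\geq q$. Then $M_{q-1}(A_m\otimes A_n)$ is finite.
\end{theorem}

As in the constructions of Villadsen \cite{villadsen} and R\o rdam \cite{rordam-stability,rordam-simple}, the obstruction is an Euler class. In place of their sums of line bundles we use homogeneous bundles over $U(qk)/U(k)$. The relevant class is then a power of the resultant of two polynomials, and it survives in characteristic $p$ for every $k$. A fixed point argument makes $A_q$ act approximately on these bundles. The idea of seeking an obstruction at the cyclic vectors of GNS representations, by means of a fixed point theorem, comes from the work of Ravnanger, R\o rdam and Toyota on $K_1$-injectivity \cite{ravnanger-rordam-toyota}.

Theorem \ref{main} is proved in Section 2. In Section 3 we deduce the answer to the question above, for all C$^*$-tensor norms, together with its quantitative form.

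\section{Proof of Theorem \ref{main}}

Throughout this section $p$ is a prime, $q$ is a positive power of $p$, and cohomology has coefficients in $\F_p$. We first construct the vector bundles. We then use them to produce product states on $M_q(A_q)\otimes M_q(A_q)$.

\emph{Notation.} We write $E^n$ for the direct sum of $n$ copies of a Hilbert space or vector bundle $E$, and $E\boxtimes E$ for the exterior tensor square of a bundle. Representations are unital and non-zero. They are applied entrywise to rectangular matrices, without change of notation.

Fix $k\geq 1$. Let $c_i$ and $c_i'$ be the elementary symmetric polynomials in $x_1,\dots,x_k$ and in $y_1,\dots,y_k$, respectively, and set
\[
R=\prod_{i,j=1}^k(x_i+y_j)\in \F_p[c_1,\dots,c_k,c_1',\dots,c_k'].
\]

\begin{lemma}\label{resultant}
The polynomial $R^{q-1}$ is not in the ideal generated by $c_i^q$ and $(c_i')^q$, $i=1,\dots,k$.
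\end{lemma}

\begin{proof}
Put $c_0=c_0'=1$. Define $d_{2r}=c_r$ and $d_{2r+1}=(-1)^rc_r'$ for $0\leq r\leq k$, and $d_l=0$ for all other integers $l$. Up to the order of its rows, $(d_{2j-i})_{i,j=1}^{2k}$ is the Sylvester matrix of the polynomials $\prod_i(t+x_i)$ and $\prod_j(t-y_j)$. Hence its determinant $\Delta$ equals $\pm R$.

For the moment regard all of $d_0,\dots,d_{2k+1}$ as indeterminates, and give $d_l$ the weight $l^2$. The term of $\Delta$ indexed by a permutation $\sigma$, if it is non-zero, has weight
\[
\sum_{i=1}^{2k}(2\sigma(i)-i)^2=\sum_{i=1}^{2k}i^2+2\sum_{i=1}^{2k}(\sigma(i)-i)^2 .
\]
So $d_1d_2\cdots d_{2k}$ is the only term of least weight. It follows that $(d_1d_2\cdots d_{2k})^{q-1}$ has coefficient $1$ in $\Delta^{q-1}$.

The polynomial $\Delta^{q-1}$ is homogeneous in the variables of even index, and also in those of odd index. Therefore its monomials remain distinct when we set $d_0=d_1=1$. We conclude that
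\[
(c_1\cdots c_k\,c_1'\cdots c_{k-1}')^{q-1}
\]
has coefficient $\pm1$ in $R^{q-1}$. All the exponents in this monomial are less than $q$.
\end{proof}

The condition in Lemma \ref{resultant} is the one in Fedder's criterion for $F$-purity \cite{fedder}. Checking it on a square-free initial term is a standard device (see \cite{knutson}), and the extreme monomials of the resultant are described in \cite{gkz}. The cohomology computation in the next proof is of the kind introduced by Borel \cite{borel}.

\begin{proposition}\label{bundle}
For every $k\geq 1$ there are a closed manifold $Y$ and a Hermitian vector bundle $E$ of rank $k$ over $Y$ such that

(i) $E^q$ is trivial,

(ii) the Euler class of $(E\boxtimes E)^{q-1}$ is non-zero in $H^*(Y\times Y)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the universal bundle over $BU(k)$, so that $H^*(BU(k))=\F_p[c_1,\dots,c_k]$ with $c_i=c_i(\gamma)$. In characteristic $p$, the total Chern class of $\gamma^q$ is
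\begin{equation}\label{chern}
(1+c_1+\dots+c_k)^q=1+c_1^q+\dots+c_k^q .
\end{equation}
For $0\leq j\leq qk$, let $Y_j\to BU(k)$ be the bundle of orthonormal $(qk-j)$-frames in $\gamma^q$, and let
\[
S_j=\F_p[c_1,\dots,c_k]/(c_i^q : qi>j).
\]
We claim that the action of $H^*(BU(k))$ makes $H^*(Y_j)$ a free $S_j$-module.

This is clear for $j=qk$. Suppose that it holds for some $j\geq 1$. The space $Y_{j-1}$ is the sphere bundle of the orthogonal complement of the tautological frame over $Y_j$. This complement has rank $j$ and is stably isomorphic to the pull-back of $\gamma^q$. Its Euler class $e$ is therefore the pull-back of $c_j(\gamma^q)$. Disregarding degrees, the Gysin sequence gives an exact sequence of $S_j$-modules
\[
0\to H^*(Y_j)/eH^*(Y_j)\to H^*(Y_{j-1})\to\{x\in H^*(Y_j): ex=0\}\to 0 .
\]
If $q$ does not divide $j$, then $e=0$ by \eqref{chern}, and $S_{j-1}=S_j$. Both outer terms are free, hence so is the middle one. If $j=qi$, then $e$ is the image of $c_i^q$, which is not a zero divisor in $S_j$. In this case the right-hand term vanishes, and the left-hand term is free over $S_j/(c_i^q)=S_{j-1}$. The claim follows. In particular, $S_0$ embeds in $H^*(Y_0)$.

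Let $Y=U(qk)/U(k)$, where $U(k)$ is embedded diagonally with multiplicity $q$. Let $E$ be the bundle over $Y$ associated with the standard representation of $U(k)$. The sum of $q$ copies of this representation extends to $U(qk)$, which gives (i). The space $Y_0$ is the homotopy quotient of $U(qk)$ by the free action of $U(k)$. So there is a homotopy equivalence $Y_0\simeq Y$ under which the pull-back of $\gamma$ corresponds to $E$. By the K\"unneth formula, $S_0\otimes_{\F_p}S_0$ embeds in $H^*(Y\times Y)$. By the splitting principle, the Euler class in (ii) is the image of $R^{q-1}$. It is non-zero by Lemma \ref{resultant}.
\end{proof}

The next lemma is a parametrized form of Brouwer's fixed point theorem (compare \cite{dold}).

\begin{lemma}\label{fixed}
Let $W$ and $F$ be complex vector bundles over a closed manifold, and suppose that $F$ has non-zero Euler class. Let $D$ be the closed unit ball bundle of $W$ for some continuous fibrewise norm. If $\Phi\colon D\to D$ and $\sigma\colon D\to F$ are continuous maps covering the identity of the base, then there is $x\in D$ with $\Phi(x)=x$ and $\sigma(x)=0$.
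\end{lemma}

\begin{proof}
Extend $\Phi$ and $\sigma$ to the ball bundle $2D$ by composing them with the radial retraction onto $D$. For $t\in[0,1]$, the formula
\[
\tau_t(x)=(x-t\Phi(x),\,t\sigma(x))
\]
defines a section of the pull-back of $W\oplus F$ to $2D$. None of these sections vanishes at a point of the boundary. Thus $\tau_0$ and $\tau_1$ have the same relative Euler class in $H^*(2D,\partial(2D))$. For $\tau_0$, this class is the product of the Thom class of $W$ with the pull-back of the Euler class of $F$. It is non-zero by the Thom isomorphism. Hence $\tau_1$ has a zero $x$, and $x=\Phi(x)$ lies in $D$.
\end{proof}

We shall use two elementary facts about states. Let $C$ be a unital C$^*$-algebra. First, every state on $M_q(C)$ has the form $\langle\pi(\cdot)\xi,\xi\rangle$, where $\pi$ is a representation of $C$ on a Hilbert space $H$ and the coordinates of $\xi\in H^q$ are jointly cyclic for $\pi$. We call $(\pi,H,\xi)$ the GNS triple of the state. Second, the map $(\rho,\rho')\mapsto\rho\otimes\rho'$, from pairs of states on $M_q(C)$ to states on
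\[
M_q(C)\otimes M_q(C)=M_{q^2}(C\otimes C),
\]
is jointly weak$^*$ continuous.

\begin{proposition}\label{states}
For every $(q-1)\times q^2$ matrix $z$ over $A_q\otimes A_q$ there are states $\rho$ and $\rho'$ on $M_q(A_q)$ such that $(\rho\otimes\rho')(z^*z)=0$.
\end{proposition}

\begin{proof}
Let $C$ be the universal unital C$^*$-algebra generated by the entries of a sequence $t_1,t_2,\dots$ of $q\times q$ matrices of norm at most $1$. Then $A_q$ is a quotient of $C$, via $t_j\mapsto s_j$. Lift $z$ to a matrix $\tilde z$ over $C\otimes C$, and write
\[
u_r=(t_1\ t_2\ \cdots\ t_r)\in M_{q,rq}(C).
\]

Fix $r\geq 1$, a finite set $\mathcal F=\{f_1,\dots,f_N\}\subseteq M_{rq,q}(C)$, and $\epsilon>0$. We begin by finding states $\rho,\rho'$ on $M_q(C)$ such that
\begin{equation}\label{approx}
(\rho\otimes\rho')(\tilde z^*\tilde z)=0
\quad\hbox{and}\quad
|\omega(f^*(1-u_r^*u_r)f)|\leq\epsilon
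\quad\hbox{for } f\in\mathcal F,\ \omega\in\{\rho,\rho'\}.
\end{equation}

Choose $k$ with $qk\geq N$, and let $Y$ and $E$ be as in Proposition \ref{bundle}. Since $E^q$ is trivial, there are unit vectors $\xi_y\in E_y^q$ and linear isometries $J_y\colon\C^N\to E_y^q$ depending continuously on $y\in Y$. Let $D$ be the bundle over $Y$ whose fibre $D_y$ consists of the linear contractions $E_y^{rq}\to E_y^q$. Each $T\in D_y$ determines a representation $\pi_T$ of $C$ on $E_y$ with
\[
\pi_T(u_r)=T\quad\hbox{and}\quad\pi_T(t_j)=0\ \hbox{ for } j>r .
\]
For every $c\in C$, the operator $\pi_T(c)$ depends continuously on $T\in D$.

For $T\in D_y$, let $L_T\colon\C^N\to E_y^{rq}$ be the linear map that takes the $\alpha$-th basis vector to $\pi_T(f_\alpha)\xi_y$. Define
\[
\Phi(T)=J_y(L_T^*L_T+\epsilon)^{-1/2}L_T^* .
\]
Then
\[
1-\Phi(T)^*\Phi(T)=\epsilon(L_TL_T^*+\epsilon)^{-1}.
\]
This shows that $\Phi$ is a continuous fibre-preserving map from $D$ to $D$, and that
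\begin{equation}\label{defect}
0\leq L_T^*\bigl(1-\Phi(T)^*\Phi(T)\bigr)L_T\leq\epsilon .
\end{equation}
For $T\in D_y$ and $T'\in D_{y'}$, regard $\xi_y\otimes\xi_{y'}$ as a vector in $(E_y\otimes E_{y'})^{q^2}$, and put
\[
\sigma(T,T')=(\pi_T\otimes\pi_{T'})(\tilde z)(\xi_y\otimes\xi_{y'})\in(E_y\otimes E_{y'})^{q-1}.
\]
The space $D\times D$ is a unit ball bundle over $Y\times Y$, for the maximum of the two operator norms. By Proposition \ref{bundle} (ii), Lemma \ref{fixed} applies to $\Phi\times\Phi$ and $\sigma$. We obtain $T\in D_y$ and $T'\in D_{y'}$ such that
\[
\Phi(T)=T,\qquad \Phi(T')=T',\qquad \sigma(T,T')=0 .
\]
Set $\rho=\langle\pi_T(\cdot)\xi_y,\xi_y\rangle$ and $\rho'=\langle\pi_{T'}(\cdot)\xi_{y'},\xi_{y'}\rangle$. Then $(\rho\otimes\rho')(\tilde z^*\tilde z)=\|\sigma(T,T')\|^2=0$. Since $\pi_T(u_r)=\Phi(T)$, the numbers $\rho(f_\alpha^*(1-u_r^*u_r)f_\alpha)$ are the diagonal entries of the matrix in \eqref{defect}. The same holds for $\rho'$ and $T'$. This proves \eqref{approx}.

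For $r\leq r'$, embed $M_{rq,q}(C)$ in $M_{r'q,q}(C)$ by adding rows of zeros. The element $f^*(1-u_r^*u_r)f$ is unchanged when $r$ is replaced by $r'$ in this way. The triples $(r,\mathcal F,\epsilon)$ thus form a directed set, and we have constructed a net of pairs of states indexed by it. Now let $(\rho,\rho')$ denote a weak$^*$ cluster point of this net. Then $(\rho\otimes\rho')(\tilde z^*\tilde z)=0$. Moreover, if $(\pi,H,\xi)$ is the GNS triple of either state, then
\[
\|\pi(u_r)\pi(f)\xi\|=\|\pi(f)\xi\|\qquad\hbox{for all } r\geq 1 \hbox{ and } f\in M_{rq,q}(C).
\]
The vectors $\pi(f)\xi$ are dense in $H^{rq}$, so every $\pi(u_r)$ is an isometry. In other words, the matrices $\pi(t_j)$ satisfy the relations of Definition \ref{universal}. Hence $\rho$ and $\rho'$ descend to states on $M_q(A_q)$, and these have the required property.
\end{proof}

\begin{remark}
Proposition \ref{states} already shows that $M_{q-1}(A_q\otimes A_q)$ is not properly infinite, since otherwise we could take $z$ with $z^*z=1_{q^2}$. The following lemma is needed only for the stronger conclusion that this algebra is finite.
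\end{remark}

\begin{lemma}\label{projections}
Let $d$ be a non-zero projection in a matrix algebra over $A_m\otimes A_n$. Then $(\pi\otimes\pi')(d)\neq 0$ for all representations $\pi$ of $A_m$ and $\pi'$ of $A_n$ on separable Hilbert spaces.
\end{lemma}

\begin{proof}
Let $\mathcal R_n$ be the set of representations of $A_n$ on $H=\ell^2$, with the topology of pointwise norm convergence. Let us show that it is connected. Take $\pi_0,\pi_1\in\mathcal R_n$ and $r\geq 1$, and put $w=(s_1\ \cdots\ s_r)$. The isometries $\pi_i(w)\colon H^{rn}\to H^n$ have infinite dimensional cokernels, because their ranges are orthogonal to those of $\pi_i(s_{r+1})$. So $\pi_1(w)=U\pi_0(w)$ for some unitary $U$ on $H^n$. Choose a norm continuous path of unitaries $U_t$ from $1$ to $U$. The assignments $s_j\mapsto U_t\pi_0(s_j)$ define a path in $\mathcal R_n$ from $\pi_0$ to a representation that agrees with $\pi_1$ on $s_1,\dots,s_r$. As $\pi_1$ and $r$ are arbitrary, the path component of $\pi_0$ is dense. Hence $\mathcal R_n$ is connected.

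The function $(\pi,\pi')\mapsto\|(\pi\otimes\pi')(d)\|$ is continuous on $\mathcal R_m\times\mathcal R_n$ and takes values in $\{0,1\}$. It equals $1$ at a pair of faithful representations, so it equals $1$ everywhere. The lemma follows, since the countably infinite multiple of a representation on a separable space is unitarily equivalent to a representation on $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider first the case $m=n=q$. Suppose that $v\in M_{q-1}(A_q\otimes A_q)$ is an isometry with $d=1-vv^*\neq 0$.

Let $\rho$ and $\rho'$ be states on $M_q(A_q)$, with GNS triples $(\pi,H,\xi)$ and $(\pi',H',\xi')$. As $b$ runs through the $(q-1)\times q^2$ matrices over $A_q\otimes A_q$, the vectors $(\pi\otimes\pi')(b)(\xi\otimes\xi')$ form a dense subspace of $(H\otimes H')^{q-1}$. By Lemma \ref{projections}, there is such a $b$ with
\[
(\rho\otimes\rho')(b^*db)>0 .
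\]
This inequality persists on a neighbourhood of $(\rho,\rho')$. By compactness of the state space, there are $b_1,\dots,b_l$ such that
\[
(\rho\otimes\rho')\Bigl(\sum_{j=1}^l b_j^*db_j\Bigr)>0
\qquad\hbox{for all states }\rho,\rho'\hbox{ on }M_q(A_q).
\]
Put $z=\sum_{j=1}^l v^jdb_j$. Since $dv=0$, we have $d(v^*)^iv^jd=\delta_{ij}d$, and so $z^*z=\sum_j b_j^*db_j$. This contradicts Proposition \ref{states}.

Now let $m,n\geq q$, and let $v$ be an isometry in $M_{q-1}(A_m\otimes A_n)$. Choose unital $*$-homomorphisms $\phi\colon A_m\to A_q$ and $\psi\colon A_n\to A_q$. By the first case, $(\phi\otimes\psi)(1-vv^*)=0$. Composing $\phi$ and $\psi$ with a representation of $A_q$ on $\ell^2$, we get from Lemma \ref{projections} that $1-vv^*=0$.
\end{proof}

\section{Proper infiniteness of tensor products}

Proper infiniteness passes to non-zero quotients, and every C$^*$-completion $A\otimes_\beta B$ of the algebraic tensor product maps onto $A\otimes B$. So the case $q=2$ of Theorem \ref{main} answers the question of the introduction for all tensor norms at once.

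\begin{corollary}\label{answer}
The separable unital C$^*$-algebra $A_2$ has no quasitraces, and $A_2\otimes A_2$ is finite. There is no C$^*$-norm $\beta$ for which $A_2\otimes_\beta A_2$ is properly infinite.
\end{corollary}

One could still hope that matrices of some fixed size over $A\otimes B$ are properly infinite whenever $A$ and $B$ have no quasitraces. To discuss this, let us give the size a name.

\begin{definition}
For a unital C$^*$-algebra $A$ without quasitraces, let $\kappa(A)$ be the least $n$ such that $M_n(A)$ is properly infinite.
\end{definition}

Since $A\otimes_\beta B$ contains unital copies of $A$ and $B$, we always have
\begin{equation}\label{trivial}
\kappa(A\otimes_\beta B)\leq\min\{\kappa(A),\kappa(B)\}.
\end{equation}
By Theorem \ref{main}, this estimate is exact at prime powers, and asymptotically exact in general.

\begin{corollary}\label{sharp}
If $q$ is a prime power, then $\kappa(A_q\otimes_\beta A_q)=\kappa(A_q)=q$ for every C$^*$-norm $\beta$. If $K(n)$ denotes the largest value of $\kappa(A\otimes B)$ among unital C$^*$-algebras with $\kappa(A),\kappa(B)\leq n$, then $K(q)=q$ for all prime powers $q$, and $K(n)/n\to 1$.
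\end{corollary}

\begin{proof}
Theorem \ref{main} and \eqref{trivial} give
\[
q\leq\kappa(A_q\otimes A_q)\leq\kappa(A_q\otimes_\beta A_q)\leq\kappa(A_q)\leq q .
\]
Hence $q\leq K(n)\leq n$ for every prime power $q\leq n$. The last assertion follows because, by the prime number theorem, the ratio of consecutive primes tends to $1$.
\end{proof}

\begin{remark}
The assumption that $q$ is a prime power is used in \eqref{chern}, and the argument does not determine $K(n)$ for other values of $n$. For instance, it gives only $K(6)\in\{5,6\}$. The obstruction is also special to two factors. The bundle $E\boxtimes E\boxtimes E$ has rank $k^3$ and its base has dimension $3(q^2-1)k^2$, so it has a nowhere vanishing section once $k$ is large.
\end{remark}

\end{document}
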